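\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the bounds on the fluctuation of singular values
of heavy-tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random matrix with independent columns whose one-dimensional
marginals have polynomial or exponential-power tails. Gu\'edon, Litvak, Pajor
and Tomczak-Jaegermann bounded the norms of its submatrices, and deduced the
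Restricted Isometry Property and an estimate for the empirical covariance
matrix. We give a short proof of their results. The bound for submatrices
follows from a union bound over integer vectors, Maurey's sampling argument
and Hardy's inequality, in the same way for all tails. The proof also gives
the rate $\sqrt{n/N}$ for the covariance matrix for every $p>4$, which is due
to Tikhomirov, and the Restricted Isometry Property with an exponent
arbitrarily close to the optimal one.
\end{abstract}

\section{Introduction and main results}

Throughout, $X_1,\dots,X_N$ are independent random vectors in $\R^n$, and $A$
is the $n\times N$ matrix having them as columns. We consider two questions
about singular values. The first concerns all the submatrices formed by $m$
columns of $A$ at once, and the second concerns the whole matrix. Gu\'edon,
Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT} answered both under the
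following hypothesis, with a parameter $\tau\ge1$:
\[
 {\bf H}(\phi):\qquad \p(|\la X_i,a\ra|\ge t)\le \tau/\phi(t)
 \quad\text{for all } i\le N,\ a\in S^{n-1},\ t>0 .
\]
Their cases are $\phi(t)=t^p$ with $p>4$, and
$\phi(t)=\frac12\exp(t^\alpha)$ with $0<\alpha\le2$. The purpose of this paper
is to give a simpler proof of their theorems.

The first question comes from compressed sensing. Following Cand\`es and Tao
\cite{CT}, let $\delta_m(T)$ be the supremum of $\big||Tz|^2-1\big|$ over unit
vectors $z$ with at most $m$ non-zero coordinates, and let $\delta_0(T)=0$.
A matrix $T$ has the Restricted Isometry Property (RIP) of order $m$ when
$\delta_m(T)$ is small. For $T=A/\sqrt n$ this forces all the $|X_i|$ to be
near $\sqrt n$, so the estimates involve
\[
 P(\theta)=\p\Big(\max_{i\le N}\Big|\frac{|X_i|^2}{n}-1\Big|\ge\theta\Big).
\]
Subexponential columns were treated in \cite{ALPT3}. The extension to heavier
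tails is Theorem~1.1 of \cite{GLPT}, which we prove in the following form.
Theorem~\ref{rip} gives the dependence on the parameters.

\begin{theorem}\label{rip-intro}
Let $n\le N$ and $\theta\in(0,1)$, and assume ${\bf H}(\phi)$. Put
$m=\lfloor c\,n\,\psi(n/N)\rfloor$, where
\[
 \psi(x)=\begin{cases}
 x^\kappa&\text{if }\phi(t)=t^p,\ p>4,\ \text{and }\kappa>2/(p-2),\\
 (\ln(2/x))^{-2/\alpha}&\text{if }\phi(t)=\frac12\exp(t^\alpha),\ 0<\alpha\le2,
 \end{cases}
\]
and $c>0$ is small enough in terms of $\phi,\tau,\theta,\kappa$. Then
\[
 \p\big(\delta_m(A/\sqrt n)\le\theta\big)\ge
 1-P(\theta/2)-(cN)^{-2}-N^2\tau/\phi(c\sqrt n).
\]
\end{theorem}

The range obtained in \cite{GLPT} is $\kappa>4/(p-4)$. The threshold $2/(p-2)$
cannot be lowered.

The second question, raised for convex bodies by Kannan, Lov\'asz and
Simonovits \cite{KLS}, is how well $AA^\top/N$ approximates its expectation.
Write
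\[
 M=\max_{i\le N}|X_i|,\qquad
 S=\sup_{a\in S^{n-1}}\Big|\frac1N\sum_{i=1}^N
 \big(\la X_i,a\ra^2-\E\la X_i,a\ra^2\big)\Big| .
\]
The Bai--Yin theorem \cite{BY} suggests that $S$ should be of order
$\sqrt{n/N}$ when $M$ is not too large. This was proved for subexponential
marginals in \cite{ALPT1,ALPT2}. For $p>4$, Vershynin \cite{V} obtained the
rate $(n/N)^{1/2-2/p}$ up to iterated logarithms of $n$, and Mendelson and
Paouris \cite{MP} reached $\sqrt{n/N}$ for $p>8$. Theorem~1.2 of \cite{GLPT}
covers $4<p\le8$, with the rate $(n/N)^{\gamma/p}$ for any $\gamma<p-4$.
Tikhomirov \cite{T} then proved the rate $\sqrt{n/N}$ for i.i.d.\ isotropic
vectors and all $p>4$, along with bounds for $p>2$. The dimension-free
estimates of \cite{AZ,JMSW} rest on his argument. The next theorem, with
Remark~1 in Section~\ref{sec-cov}, implies Theorem~1.2 of \cite{GLPT}.

\begin{theorem}\label{cov}
Let $n\le N$ and $4<p\le8$, and assume ${\bf H}(\phi)$ with $\phi(t)=t^p$.
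With probability at least $1-3e^{-n}-N^{1-p/4}/(p-4)$,
\[
 S\le \frac{4M^2}{N}+\frac{C\tau^{2/p}}{p-4}\sqrt{\frac nN}.
\]
\end{theorem}

The difficulty in both theorems is to bound the form
$\sum_{i\ne j}a_ia_j\la X_i,X_j\ra$ uniformly over sparse unit vectors $a$.
This is the main technical theorem of \cite{GLPT}, restated below as
Theorem~\ref{main}. Its proof there develops that of \cite{MP}. It decouples
the form by averaging over all bipartitions of the columns, and then runs a
recursion over geometrically decreasing supports. Each scale has its own
Euclidean net, and the meshes are tuned separately for the two kinds of tails.
The proofs in \cite{T,AZ} keep the decoupling, the recursion and the nets.
They add a sparsifying lemma, based on Kesten's anti-concentration inequality,
and a coloring of the sample, which compensates for a logarithm lost in the
sum over scales.

Our argument deletes the coordinates of $a$ one at a time. When $r$ of them
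remain, we approximate the current vector by sampling at most $r/4$ of its
coordinates. There are few possible outcomes, and each is independent of the
columns it does not use. This produces a coordinate whose deletion changes the
form by little. The change is controlled by the average $h_r$ of the $r$
largest $|a_i|$, and the sampling error enters with the factor $h_r^2$.
Hardy's inequality $\sum h_r^2\le4$ then adds up all the steps with no loss.

Several ingredients are borrowed. Deleting the coordinates that contribute
least is the idea behind the recursion of \cite{MP,GLPT}. The sampling is
Maurey's empirical method \cite{P}. Vershynin \cite{V} used it in this problem
to gain independence, together with bounds on the columns of the Gram matrix,
and Tikhomirov \cite{T} used a related sparsification to make the union bound
cheaper. These two papers are the closest to ours. What we add is to measure
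the sampling error through the Gram matrix with its diagonal removed, and to
sum the errors by Hardy's inequality. This makes the bipartitions, the nets of
sparse vectors, the anti-concentration and the coloring unnecessary.

Except in Theorem~\ref{rip-intro}, the letters $C,C_0,c,c'$ stand for positive
absolute constants, not always the same ones.

Section~\ref{sec-norms} states the bounds for submatrices.
Sections~\ref{sec-rip} and~\ref{sec-cov} deduce Theorems~\ref{rip-intro}
and~\ref{cov} from them. The bounds themselves are proved in
Section~\ref{sec-proof}, which can be read directly after
Section~\ref{sec-norms}. Section~\ref{sec-opt} comments on optimality.

\section{Norms of submatrices}\label{sec-norms}

We write $|\cdot|$ for the Euclidean norm and for cardinality, $\|\cdot\|_1$
for the $\ell_1$ norm, and $(e_j)$ for the standard basis. The coordinate
projection onto $\R^E$ is $P_E$. Let $H$ be the $N\times N$ matrix with
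$H_{ij}=\la X_i,X_j\ra$ for $i\ne j$ and $H_{ii}=0$. For $1\le k\le N$ put
\[
 A_k=\sup_a|Aa|,\qquad B_k^2=\sup_a|\la Ha,a\ra|,\qquad
 \mu=\max_{i,j}|H_{ij}|,
\]
where $a$ runs over the unit vectors of $\R^N$ with $|\supp a|\le k$. Since
$|Aa|^2=\sum a_i^2|X_i|^2+\la Ha,a\ra$, we have
\begin{equation}\label{AB}
 \mu\le M^2\le A_k^2\le M^2+B_k^2 .
\end{equation}
Conditioning on $X_j$ gives $\p(|H_{ij}|>v|X_j|)\le\tau/\phi(v)$ for $i<j$ and
$v>0$. Hence
\begin{equation}\label{mu}
 \p(\mu>vM)\le \frac{N^2\tau}{2\phi(v)} .
\end{equation}

Here is Theorem~2.1 of \cite{GLPT}, with the same $M_1$ and $\beta$ and a
slightly stronger conclusion.

\begin{theorem}\label{main}
Let $1\le k\le N$, $t>0$ and $\lambda\ge1$, and assume ${\bf H}(\phi)$.

\noindent{\bf Case 1.} $\phi(x)=x^p$, $p>4$. For $\sigma\in(2,p/2)$ put
\[
 \rho=\frac{\sigma+\lambda}{\sigma-2},\qquad
 \beta_0=\frac1{2\lambda-1}\Big(\frac{2\rho}{5eN\tau}\Big)^\lambda,
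\]
\[
 M_1=32e^4\sqrt{\frac{\sigma+\lambda}{1+\lambda/2}}
 \Big(\frac{2p}{p-2\sigma}\Big)^{1+2\sigma/p}
 \sqrt k\,\Big(\frac{20e\rho^2N\tau}{k}\Big)^{\sigma/p}.
\]
{\bf Case 2.} $\phi(x)=\frac12\exp(x^\alpha)$, $0<\alpha\le2$. For
$\lambda\ge2$ put
\[
 \rho=1,\qquad \beta_0=\frac1{(10N\tau)^{\lambda}}
 \exp\Big(-\frac{\lambda k^{\alpha/2}}{(3.5\ln(2k))^{2\alpha}}\Big),
\]
\[
 M_1=(C\lambda)^{1/\alpha}\sqrt k\,
 \Big(\ln\frac{2N\tau}{k}+\frac1\alpha\Big)^{1/\alpha}.
\]
In either case let $\beta=\beta_0+N^2\tau/(4\phi(2t/\rho))$. With probability
at least $1-2\beta$,
\[
 A_k\le M+12\sqrt{tM}+M_1\qquad\text{and}\qquad
 B_k^2\le(172\,t+M_1)M+2M_1^2 .
\]
\end{theorem}

In \cite{GLPT} it is assumed that $\beta<1/32$, and the probability is
$1-\sqrt\beta\le1-2\beta$. The numbers $12$ and $172$ appear there as
$2\sqrt{C_\phi}$ and $8C_\phi$, where $C_\phi=e^4$ in Case~1 and
$C_\phi=C^{1/\alpha}$ in Case~2. These are larger, if we take $C\ge e^8$. The
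bounds there also carry powers of $(1-4\sqrt\beta)^{-1}$ and an extra term
$4\sqrt\beta M^2$, which we do not need.

Both cases are instances of one inequality, in which $\phi$ is any positive
function.

\begin{theorem}\label{general}
Let $1\le k\le N$ and assume ${\bf H}(\phi)$. Let $0<\eps\le1$,
$\rho\ge1/\eps$, $\lambda>0$, $w\ge0$ and $\sigma\ge1+\eps+\lambda/\rho$.
Suppose that $u_1\ge\dots\ge u_k>0$ satisfy
\begin{equation}\label{ur}
 \phi(u_r)\ge(6000N\tau/r)^\sigma e^{4w/r},
\end{equation}
and put $U=(\sum_{r\le k}u_r^2)^{1/2}$ and $L=96U/\sqrt\eps$. With probability
at least $1-e^{-w}(\rho/(1500N\tau))^\lambda$,
\[
 B_k^2\le68\rho\mu+8UA_k+88UM/\sqrt\eps\le68\rho\mu+LA_k .
\]
\end{theorem}

\noindent{\bf Remark.} We always take equality in \eqref{ur}, and estimate $U$
as follows.

{\bf 1.} For $\phi(x)=x^p$ and $\sigma<p/2$ we take $w=0$. Comparing the sum
with an integral gives
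\begin{equation}\label{U1}
 U^2\le\frac p{p-2\sigma}\,k\,\Big(\frac{6000N\tau}{k}\Big)^{2\sigma/p}.
\end{equation}

{\bf 2.} For $\phi(x)=\frac12\exp(x^\alpha)$ and $\lambda\ge2$ we take
\begin{equation}\label{choice}
 \eps=\rho=1,\qquad\sigma=2+\lambda,\qquad
 w=\lambda k^{\alpha/2}(3.5\ln(2k))^{-2\alpha}.
\end{equation}
Then $u_r^\alpha=\ln2+\sigma\ln(6000N\tau/k)+\sigma\ln(k/r)+4w/r$. Let
$q=2/\alpha\ge1$, and let $\|\cdot\|$ be the $L_q$ norm for $r$ uniform on
$\{1,\dots,k\}$. We have $(U^2/k)^{\alpha/2}=\|u_r^\alpha\|$, while
\[
 \|\ln(k/r)\|\le\Gamma(q+1)^{1/q}\le q,\qquad
 \|w/r\|\le w\Big(\frac{1+\ln k}{k}\Big)^{\alpha/2}\le\lambda .
\]
The triangle inequality yields
\begin{equation}\label{U2}
 L=96U\le(C\lambda)^{1/\alpha}\sqrt k\,
 \Big(\ln\frac{2N\tau}{k}+\frac1\alpha\Big)^{1/\alpha}.
\end{equation}

\section{Restricted Isometry Property}\label{sec-rip}

We pass from $B_m$ to the RIP as in \cite{ALPT3,GLPT}, using
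\begin{equation}\label{delta}
 \delta_m(A/\sqrt n)\le\frac{B_m^2}n+\max_{i\le N}\Big|\frac{|X_i|^2}n-1\Big| .
\end{equation}

\begin{theorem}\label{rip}
Let $1\le m\le N$, $n\le N$ and $\theta\in(0,1)$, and assume ${\bf H}(\phi)$.

\noindent{\bf Case 1.} $\phi(x)=x^p$. Let $0<\eta\le\eps\le1$ be such that
$\sigma=1+\eps+\eta<p/2$, and let $\nu=p/(p-2\sigma)$. Assume that
\[
 m\le\Big(\frac{c\,\eps\theta^2}{\nu}\Big)^\nu n\Big(\frac n{N\tau}\Big)^{\nu-1},
\]
and put $\beta=(750\eta N\tau)^{-2}+N^2\tau(c\,\eta\theta\sqrt n)^{-p}$.

\noindent{\bf Case 2.} $\phi(x)=\frac12\exp(x^\alpha)$, $0<\alpha\le2$. Assume
that
\begin{equation}\label{mexp}
 m\Big(\ln\frac{2N\tau}m+\frac1\alpha\Big)^{2/\alpha}\le c^{1/\alpha}\theta^2n,
\end{equation}
and put
\[
 \beta=\frac1{(10N\tau)^2}\exp\Big(-\frac{2m^{\alpha/2}}{(3.5\ln(2m))^{2\alpha}}\Big)
 +N^2\tau\exp\big(-c(\theta\sqrt n)^\alpha\big).
\]
In either case $\p(\delta_m(A/\sqrt n)\le\theta)\ge1-\beta-P(\theta/2)$.
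\end{theorem}

\noindent{\bf Remarks. 1.} Theorem~\ref{rip-intro} follows. In Case~1 take
$\eps=\eta$ small, and note that $\nu-1\to2/(p-2)$ as $\eps\to0$. In Case~2
the value of $m$ given there satisfies \eqref{mexp}.

{\bf 2.} Case~1 of \cite[Theorem~3.1]{GLPT} is the choice $\eps=1$,
$\eta\le\min\{1,(p-4)/4\}$. The coefficient of $n(n/(N\tau))^{\nu-1}$ there is
at most $c'(2\theta/\nu)^{2\nu}$. This is smaller than ours for a suitable
$c'$, because $\inf_{\nu>0}(c\nu/4)^\nu>0$.

{\bf 3.} Case~2 of that theorem has
$m=\lfloor\theta^2n(KD)^{-2/\alpha}\rfloor$, where
$D=\ln(K^{2/\alpha}N\tau/(\theta^2n))$. If $K\ge e$ and $m\ge1$, then
$D\ge2/\alpha$, and the bracket in \eqref{mexp} is at most
$(4+\ln(2/\alpha))D$. So \eqref{mexp} holds with $K=C_0(4+\ln(2/\alpha))$.
In \cite{GLPT} the constant $K$ is said to be absolute. However, the proof
there also needs \eqref{mexp}, which fails for a fixed $K$ when $\alpha$ is
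very small and $N=n$ is large. We therefore keep the dependence on $\alpha$.

\begin{proof}[Proof of Theorem~\ref{rip}]
Use Theorem~\ref{general} with $k=m$ and $\lambda=2$. Take $\rho=2/\eta$ in
Case~1, and \eqref{choice} in Case~2. In Case~1, \eqref{U1} gives
$L^2\le C\nu\eps^{-1}m^{1/\nu}(N\tau)^{1-1/\nu}$, and in Case~2 we have
\eqref{U2}. So for small $c$ the assumption on $m$ ensures that
$L\le\theta\sqrt n/10$. Use also \eqref{mu} with $v=\theta\sqrt n/(680\rho)$.

Outside an event of probability at most $\beta+P(\theta/2)$, the last term of
\eqref{delta} is at most $\theta/2$, so that $M^2\le3n/2$, and
\[
 B_m^2\le\frac{\theta\sqrt n}{10}(M+A_m)\le\frac{\theta\sqrt n}{10}(2M+B_m)
 \le\frac{\theta n}4+\frac{\theta^2n+B_m^2}{20}.
\]
Thus $B_m^2\le\theta n/2$, and \eqref{delta} finishes the proof.
\end{proof}

\section{Approximating the covariance matrix}\label{sec-cov}

The reduction of $S$ to $A_n$ is the truncation argument of Bourgain \cite{B};
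see also \cite{ALPT1}. It uses two standard facts. First, $S^{n-1}$ has a
subset $\Lambda$ with $|\Lambda|\le9^n$ such that
$\|T\|\le2\max_{a\in\Lambda}|\la Ta,a\ra|$ for every symmetric matrix $T$
\cite[Lemmas~5.2 and~5.4]{V2}. Second, by Bernstein's inequality, independent
variables $Y_i\in[0,b]$ satisfy
\[
 \p\Big(\Big|\sum(Y_i-\E Y_i)\Big|>y\Big)\le
 2\exp\Big(-\frac{y^2}{2\sum\E Y_i^2+2by/3}\Big).
\]

\begin{lemma}\label{trunc}
Let $n\le N$, and suppose that $\E\la X_i,a\ra^4\le K^2$ for all $i\le N$ and
$a\in S^{n-1}$. With probability at least $1-3e^{-n}$,
\[
 S\le2A_n^2/N+42K\sqrt{n/N}.
\]
\end{lemma}

\begin{proof}
Fix $a\in\Lambda$. Put $Z_i=\la X_i,a\ra^2$ and $b=3eK\sqrt{N/n}$, and write
$Z_i=\min(Z_i,b)+(Z_i-b)_+$. The probability that at least $n$ of the $Z_i$
exceed $b$ is at most $\binom Nn(K/b)^{2n}\le(9e)^{-n}$. If fewer do, then
$\sum(Z_i-b)_+\le A_n^2$. Also $\sum\E(Z_i-b)_+\le NK^2/b\le K\sqrt{nN}$.
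Finally, $\sum\min(Z_i,b)$ differs from its mean by more than $20K\sqrt{nN}$
with probability at most $2\exp(-400n/(2+40e))\le2(9e)^{-n}$. Add the three
estimates and take the union bound over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cov}]
Dividing the vectors by $\tau^{1/p}$, we may assume $\tau=1$. Let
$\delta=p/4-1\in(0,1]$ and $q=4+2\delta<p$. Integrating the tails, we get
$\E\la X_i,a\ra^4\le2/\delta$ and $\E|\la X_i,a\ra|^q\le p/(p-q)\le4/\delta$
for unit $a$. By Jensen's inequality, $\E|X_j|^q\le4n^{q/2}/\delta$. Since
$\min(1,t^{-p})\le t^{-q}$, conditioning on $X_j$ gives
\[
 \p(\mu>2\sqrt{nN})\le\sum_{i<j}\frac{\E|X_j|^q}{(2\sqrt{nN})^q}
 \le\frac{N^{-\delta}}{8\delta}.
\]
Apply Theorem~\ref{general} with $k=n$, $\eps=1/\rho=\delta/2$, $\lambda=1$
and $\sigma=p/4$. It fails with probability at most $1/(750\delta N)$, and
$L^2\le C\sqrt{nN}/\delta$ by \eqref{U1}. So with probability at least
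$1-N^{-\delta}/(4\delta)$ we have $A_n^2\le M^2+68\rho\mu+LA_n$ and
$\mu\le2\sqrt{nN}$, whence
\[
 A_n^2\le2M^2+136\rho\mu+L^2\le2M^2+C\sqrt{nN}/\delta .
\]
It remains to use Lemma~\ref{trunc} with $K^2=2/\delta$.
\end{proof}

\noindent{\bf Remarks. 1.} Let $\tau=1$, $\eta\in(0,1)$ and
$\gamma=p-4-2\eta>0$. Theorem~1.2 of \cite{GLPT}, with the constant from
Theorem~4.5 there, asserts that
\[
 S\le C\Big(\frac{M^2}N+C(p,\eta)\Big(\frac nN\Big)^{\gamma/p}\Big),\qquad
 C(p,\eta)=(p-4)^{-1/2}\eta^{-4(2+\eta)/p},
\]
with probability at least
$1-8e^{-n}-2\eta^{-p/2}\max\{N^{-3/2},n^{1-p/4}\}$. For $n\le N$ this follows
from Theorem~\ref{cov}, since $\gamma/p<1/2$ and both $C(p,\eta)$ and
$\eta^{-p/2}$ are at least $1/(2\eta)\ge1/(p-4)$.

For $N<n$, use Theorem~\ref{general} with $\phi(x)=x^4$, $k=N$, $\eps=1/4$,
$\rho=8$, $\lambda=2$ and $\sigma=3/2$. By \eqref{AB} and \eqref{U1},
$A_N^2\le C(M^2+N)$ with probability at least $1-N^{-2}$. As
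$\E\la X_i,a\ra^2\le2$, we have $S\le A_N^2/N+2$, and the assertion follows in
this range too.

{\bf 2.} If $p>8$, or if $\phi(t)=\frac12\exp(t^\alpha)$, then ${\bf H}(\phi)$
implies the hypothesis with $t^8$ and another $\tau$. So Theorem~\ref{cov}
gives the rate $\sqrt{n/N}$ in these cases as well.

\medskip

Letting $\eps$ depend on $N/n$, as is done with the sparsification parameter
in \cite{T}, we also obtain a bound at $p=4$.

\begin{cor}
Let $n\le N$, and suppose that $\E\la X_i,a\ra^4\le1$ for all $i\le N$ and
$a\in S^{n-1}$. With probability at least $1-3e^{-n}-1/n$,
\[
 S\le C\Big(\frac{M^2}N\ln\frac{eN}n+\sqrt{\frac nN}\Big).
\]
\end{cor}

\begin{proof}
Use Theorem~\ref{general} with $\phi(x)=x^4$, $k=n$,
$\rho=1/\eps=4\ln(eN/n)$, $\lambda=1$ and $\sigma=1+2\eps$. It fails with
probability at most $\rho/(1500N)\le1/n$, and $U^2\le C\sqrt{nN}$ by
\eqref{U1}. Its first inequality and \eqref{AB} give
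$A_n^2\le C(M^2/\eps+U^2)$. Now apply Lemma~\ref{trunc}.
\end{proof}

Thus four moments give the rate $\sqrt{n/N}$ when $M=O(\sqrt n)$. The bound of
\cite{T} for $p=4$ has no logarithm in the first term and $\ln^4(N/n)$ in the
second. We do not prove a bound free of logarithms in both terms, which is the
open problem recalled in \cite{AZ}.

\section{The proof of Theorems~\ref{main} and~\ref{general}}\label{sec-proof}

We keep the notation of Theorem~\ref{general}. We shall use several times that
$x\mapsto(b/x)^x$ increases on $(0,b/e]$.

\subsection{Integer combinations of the columns}

For an integer $r$ with $4\rho<r\le k$, let $\Omega_r$ be the following event:
for every $z\in\Z^N$ with $\|z\|_1\le\eps r/4$,
\[
 \big|\{i\notin\supp z:\ |\la X_i,Az\ra|>u_r|Az|\}\big|<r/4 .
\]
Note that $\eps r/4>1$, and that $\la X_i,Az\ra=(Hz)_i$ for $i\notin\supp z$.

\begin{lemma}\label{union}
$\p(\Omega_r^c)\le\big(360\,(N/r)^{1+\eps}\,\tau/\phi(u_r)\big)^{r/4}$.
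\end{lemma}

\begin{proof}
Put $v=r/4$, $s=\lfloor\eps v\rfloor$ and $q=\tau/\phi(u_r)$. Each $z$ is a
sum of $s$ elements of $\{0,\pm e_1,\dots,\pm e_N\}$, so the number of these
vectors is at most
\[
 \binom{2N+s}{s}\le\Big(\frac{3eN}s\Big)^s
 \le\Big(\frac{3eN}{\eps v}\Big)^{\eps v}\le(3e)^v\Big(\frac Nv\Big)^{\eps v}.
\]
Fix $z$ and condition on the $X_j$ with $j\in\supp z$. The events
$|\la X_i,Az\ra|>u_r|Az|$, $i\notin\supp z$, are then independent, and each
has probability at most $q$. At least $v$ of them occur with probability at
most
\[
 \min\Big\{1,\binom N{\lceil v\rceil}q^{\lceil v\rceil}\Big\}\le(eNq/v)^v .
\]
Multiply the two bounds and use $3e^2\,4^{1+\eps}\le360$.
\end{proof}

\subsection{Finding a coordinate to delete}

In the next lemma the vectors $X_i$ are fixed. Put
$R=\max\{|P_EHe_j|:\ j\le N,\ |E|\le k\}$.

\begin{lemma}\label{delete}
Suppose that $\Omega_r$ holds. Let $x\in\R^N$ be supported in a set $E$ with
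$|E|=r$, let $|x|\le1$, and put $h=\|x\|_1/r$. Then
\[
 \min_{i\in E}|x_i(Hx)_i|\le
 2hu_r\Big(A_k+\frac{3M}{\sqrt\eps}\Big)+\frac{8h^2R}{\sqrt\eps}.
\]
\end{lemma}

\begin{proof}
We may assume $x\ne0$. Let $s=\lfloor\eps r/4\rfloor\ge\eps r/8$. Let $y$ be
the average of $s$ independent vectors, each equal to $\|x\|_1\sign(x_j)e_j$
with probability $|x_j|/\|x\|_1$. Then $\E y=x$. Since variances add, every
linear map $T$ between Euclidean spaces satisfies
\begin{equation}\label{maurey}
 \E|T(y-x)|\le\big(\E|T(y-x)|^2\big)^{1/2}
 \le\frac{\|x\|_1}{\sqrt s}\max_{j\in E}|Te_j| .
\end{equation}
Every value of $y$ is a multiple of some $z\in\Z^N$ with $\|z\|_1\le s$. In
particular $|\supp y|\le r/4$. By $\Omega_r$, the set
$G=\{i\in E:\ |(Hy)_i|\le u_r|Ay|\}$ therefore has at least $r/2$ elements.
Averaging $|x_i(Hx)_i|^{1/2}$ over $G$ and using the Cauchy--Schwarz
inequality, we get
\begin{align*}
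 \min_{i\in E}|x_i(Hx)_i|
 &\le\Big(\frac1{|G|}\sum_{i\in G}|x_i|\Big)
     \Big(\frac1{|G|}\sum_{i\in G}|(Hx)_i|\Big)\\
 &\le2h\Big(u_r|Ay|+\sqrt{2/r}\,|P_EH(x-y)|\Big).
\end{align*}
Now take the expectation in $y$. By \eqref{maurey} and
$\|x\|_1=rh\le\sqrt r$,
\begin{gather*}
 \E|Ay|\le|Ax|+M\sqrt{r/s}\le A_k+3M/\sqrt\eps,\\
 \sqrt{2/r}\;\E|P_EH(x-y)|\le hR\sqrt{2r/s}\le4hR/\sqrt\eps .
\end{gather*}
The lemma follows.
\end{proof}

\subsection{Estimating $A_k$ and $B_k$}

We need Hardy's inequality \cite[Theorem~326]{HLP}: for $b_1,\dots,b_k\ge0$,
\[
 \sum_{r=1}^k\Big(\frac{b_1+\dots+b_r}r\Big)^2\le4\sum_{r=1}^kb_r^2 .
\]

\begin{proof}[Proof of Theorem~\ref{general}]
If $|x|\le1$ and $|\supp x|\le4\rho$, then
\begin{equation}\label{small}
 |\la Hx,x\ra|\le\mu\|x\|_1^2\le4\rho\mu .
\end{equation}
So we may assume $k>4\rho$. Put $b=6000N\tau$. By Lemma~\ref{union} and
\eqref{ur},
\[
 \p(\Omega_r^c)\le2^{-r}e^{-w}(r/b)^{\lambda r/(4\rho)}
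 \le2^{-r}e^{-w}(4\rho/b)^\lambda\qquad(4\rho<r\le k).
\]
Hence all the $\Omega_r$ hold with the required probability. We assume from
now on that they do.

We first bound $R$. Fix $j$ and an integer $\ell$ with $\rho<\ell\le k$. Apply
$\Omega_r$ with $r=\min(4\ell,k)$ and $z=e_j$. It shows that the $\ell$-th
largest of the numbers $|H_{ij}|$, $i\le N$, is at most $u_rM\le u_\ell M$.
For $\ell\le\rho$ the $\ell$-th largest is at most $\mu$. Therefore
\begin{equation}\label{R}
 R\le\sqrt\rho\,\mu+UM .
\end{equation}

Let $a$ be a unit vector supported in a set of $k$ indices, and let $h_r$ be
the average of the $r$ largest $|a_i|$. By Hardy's inequality
$\sum h_r^2\le4$, and so $\sum h_ru_r\le2U$. We remove the indices one by one
until at most $4\rho$ are left. When a set $E$ of $r>4\rho$ indices remains,
we apply Lemma~\ref{delete} to $x=P_Ea$, for which $h\le h_r$, and remove an
index $i$ attaining the minimum. Since $H$ is symmetric and $H_{ii}=0$, this
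changes $\la Hx,x\ra$ by exactly $-2x_i(Hx)_i$. The last vector satisfies
\eqref{small}. Thus
\begin{align*}
 |\la Ha,a\ra|
 &\le4\rho\mu+4\Big(A_k+\frac{3M}{\sqrt\eps}\Big)\sum_{r\le k}h_ru_r
   +\frac{16R}{\sqrt\eps}\sum_{r\le k}h_r^2\\
 &\le4\rho\mu+8UA_k+\frac{24UM+64R}{\sqrt\eps}.
\end{align*}
Inserting \eqref{R} and using $1/\sqrt\eps\le\sqrt\rho$, we obtain the first
inequality of the theorem. The second follows from $M\le A_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Theorem~\ref{general} with $\eps=1$. In Case~1 we use the given
$\sigma,\lambda,\rho$, which satisfy $\rho\ge1$ and
$\sigma\ge2+\lambda/\rho$. Then \eqref{U1} gives $L\le M_1$, because
$96\sqrt{6000/(20e)}<32e^4$. In Case~2 we use \eqref{choice}, and $L\le M_1$
is \eqref{U2}. In both cases the probability of failure is at most $\beta_0$;
in Case~1 this uses $2\lambda-1\le(600/e)^\lambda$.

Combine this with \eqref{mu} for $v=2t/\rho$. With probability at least
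$1-2\beta$,
\[
 B_k^2\le136\,tM+M_1A_k .
\]
By \eqref{AB}, $A_k^2\le M^2+136\,tM+M_1A_k$, so
$A_k\le M+12\sqrt{tM}+M_1$. Substituting this in the last display and using
$12M_1\sqrt{tM}\le36\,tM+M_1^2$ gives the bound for $B_k^2$.
\end{proof}

\section{Optimality}\label{sec-opt}

For $\phi(x)=x^p$, Theorem~\ref{general} and \eqref{AB} bound $A_k$ by a
multiple of $M+\sqrt k\,(N\tau/k)^{\sigma/p}$ for every $\sigma\in(1,p/2)$,
whereas Theorem~\ref{main} requires $\sigma>2$. No $\sigma<1$ is possible. To
see this, let $X_i=\xi_ie_1$ with $\p(\xi_i\ge t)=t^{-p}$ for $t\ge1$. The
number of $i$ with $\xi_i\ge(N/k)^{1/p}$ is binomial with median $k$. So with
probability at least $1/4$ we have both $A_k\ge\sqrt k\,(N/k)^{1/p}$ and
$M\le(4N)^{1/p}$. Now let $k$ and $N/k$ tend to infinity.

For the RIP the relevant examples are in \cite[Section~6]{GLPT}. Given
$q>p>4$, they are matrices with i.i.d.\ entries which satisfy ${\bf H}(\phi)$
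for $\phi(x)=x^p$, and whose column norms concentrate as long as $N/n^{p/4}$
is small. If such a matrix has the RIP of order $m$ with probability greater
than $1/2$, then $m\le Cn(n/N)^{2/(q-2)}$. Letting $q$ decrease to $p$, we see
that Theorem~\ref{rip-intro} fails for every $\kappa<2/(p-2)$. We do not
decide the endpoint $\kappa=2/(p-2)$. For exponential-power tails with
$\alpha\in[1,2]$, the same section shows that the orders of $M_1$ and of $m$
cannot be improved.

\end{document}
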